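\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,parskip,hyperref}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sVec}{sVec}
\renewcommand{\theenumi}{\roman{enumi}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
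\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Boson attachment and the 16-fold way}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a super-modular category with one minimal modular extension has exactly $16$, both up to Witt equivalence and up to equivalence of extensions. The ratio of the central charges of two extensions is the twist of a single anyon in a modular category of dimension four. A trace computation shows that this twist is a $16$th root of unity. When it equals $1$, attaching the anyon to every defect is an equivalence between the two extensions. The proof uses neither the super-Witt group, nor a group law on extensions, nor Kitaev's classification, which it recovers.
\end{abstract}

\maketitle

\section{Introduction}

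A two dimensional topological phase made of electrons, such as a fractional quantum Hall liquid, has an excitation that braiding with its anyons cannot detect: the electron itself. The anyons therefore form a super-modular category $\mcB$, that is, a unitary ribbon fusion category whose only non-trivial transparent simple object is a fermion $f$. Gauging the fermion parity adds defects that do detect $f$. The outcome is a unitary modular category $\mcC\supset\mcB$ with $\dim\mcC=2\dim\mcB$, called a minimal modular extension, or modular closure, of $\mcB$. For free fermions, where $\mcB=\sVec$, Kitaev \cite{kitaev} found sixteen closures.

Bruillard, Galindo, Hagge, Ng, Plavnik, Rowell and Wang conjectured that the number is always sixteen. They proved that if $\mcB$ has a closure, then its closures fall into exactly sixteen Witt classes \cite[Theorems 3.13 and 3.14]{BGH}. Their argument rests on Kitaev's list and on the computation of the kernel of the map from the Witt group to the super-Witt group \cite[Proposition 5.14]{DNO}. Lan, Kong and Wen obtained the same count up to equivalence of extensions. They make the closures of a symmetric category into a group, prove that this group acts freely and transitively on the closures of $\mcB$ \cite[Theorems 4.20 and 5.4]{LKW}, and identify the group for $\sVec$ from Kitaev's list. The existence of a first closure is a separate problem, solved with fusion $2$-categories by Johnson-Freyd and Reutter \cite{JFR}, who also outline a count based on the braided extension theory of \cite{DN}. In this paper we prove the counting theorem directly, in both forms (Theorem \ref{main}). As in \cite{BGH,LKW}, the existence of one closure is a hypothesis.

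The idea is to glue two closures $\mcC$ and $\mcD$ along $\mcB$. The Drinfeld center of the resulting fusion category factors as
\[
\mcC\boxtimes\mcD^{\rev}\boxtimes\mcS,\qquad \dim\mcS=4 .
\]
The factor $\mcS$ contains a fermion and a defect $\sigma$, and the twist of $\sigma$ is the ratio of the central charges of $\mcD$ and $\mcC$. The trace of the braiding of $\sigma$ with itself shows that this ratio is a $16$th root of unity. If the ratio is $1$, then $\sigma$ is a boson, and tensoring each defect of $\mcC$ with $\sigma$ gives an equivalence $\mcC\to\mcD$. So the central charge is a complete invariant with at most sixteen values, and stacking with the Ising theory produces all of them. No associativity, unit or inverse law for stacking has to be checked, and no categories have to be classified. Kitaev's count and the torsor structure follow afterwards from the multiplication of central charges.

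Several ingredients are borrowed. Comparing two closures through the canonical algebra of $\mcB$ is an idea of \cite{LKW}: by \cite[Corollary 3.30]{DMNO}, our $\mcS$ is the reverse of the category of local modules used there. Closest to our uniqueness step is the work of Luo and Tian \cite{LT}, who lift an autoequivalence of $\mcB$ to a closure. They recognize the corresponding four dimensional category as the toric code, condense one of its bosons to get a Lagrangian algebra, and apply the classification of \'etale algebras in a product. We use the same boson, but we write the functor down instead of condensing. Stacking is the construction of \cite{BGH,LKW}, and our trace computation is of the kind used for Ising categories in \cite[Appendix B]{DGNO}. The constraint on central charges has also been derived by Galois methods in \cite{Sch}.

In Section 2 we fix notation, state the general results that we quote, and prove a lemma on spin modular categories of dimension four. In Section 3 we prove the $16$-fold way and apply it to zesting and to $PSU(2)_{4m+2}$.

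\section{Spin modular categories}

All categories are over $\mathbb{C}$, and we follow the terminology of \cite{EGNO}. We call a fusion category \emph{positive} if it is spherical and $d_X>0$ for every simple $X$. Unitary categories are positive, and positivity is all that we need from the auxiliary categories below. In a positive category $d_X$ is the Frobenius--Perron dimension, so $d_X\geq1$ for simple $X$, with equality exactly when $X$ is invertible. A positive spherical structure is unique, so fully faithful braided tensor functors between positive categories preserve twists.

\subsection{Fermions}

In a positive braided fusion category, the braiding and twist satisfy
\begin{equation}\label{ribbon}
\theta_{X\ot Y}=(\theta_X\ot\theta_Y)\,c_{Y,X}\,c_{X,Y},\qquad \Tr(c_{X,X})=\theta_Xd_X
\end{equation}
for simple $X$ and $Y$. We call $c_{Y,X}c_{X,Y}$ the \emph{monodromy} of $X$ and $Y$. The \emph{central charge} of a positive modular category $\mcP$ is the number
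\[
\xi(\mcP)=\frac{1}{\sqrt{\dim\mcP}}\sum_{X\in\Irr(\mcP)}d_X^2\,\theta_X .
\]
It is multiplicative under $\boxtimes$, and $\xi(\mcP^{\rev})=\xi(\mcP)^{-1}$, where $\mcP^{\rev}$ denotes $\mcP$ with the braiding $c_{Y,X}^{-1}$.

\begin{definition}
\begin{enumerate}
\item Let $g\not\cong\one$ satisfy $g\ot g\cong\one$. We call $g$ a \emph{boson} if $\theta_g=1$ and a \emph{fermion} if $\theta_g=-1$.
\item A \emph{spin modular category} $(\mcC,f)$ is a positive modular category $\mcC$ with a chosen fermion $f$.
\end{enumerate}
\end{definition}

A boson $g$ has $c_{g,g}=\Id$. The subcategory $\langle g\rangle$ that it generates is therefore the category of $\Z_2$-graded vector spaces with trivial associator and trivial braiding.

In a spin modular category the monodromy of $f$ with a simple object $x$ is a sign $(-1)^{|x|}$. This defines a grading $\mcC=\mcC_0\oplus\mcC_1$ with $f\in\mcC_0$, and the simple objects of $\mcC_1$ are called \emph{defects}. Defects exist because $f$ is not transparent, so $\dim\mcC_0=\dim\mcC_1=\frac12\dim\mcC$. By \eqref{ribbon}, $\theta_{f\ot x}=\theta_x$ for every defect $x$.

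\subsection{Centers and algebras}

We quote two groups of standard facts, none of which concerns fermions. Write $U:\mcZ(\mcM)\to\mcM$ for the forgetful functor from the Drinfeld center. The braiding $c_{X,Y}$ of $\mcZ(\mcM)$ is the half-braiding of $Y$ evaluated at $U(X)$, so it depends on $X$ only through $U(X)$. Two modular categories $\mcP,\mcQ$ are \emph{Witt equivalent} if $\mcP\boxtimes\mcZ(\mcA_1)\simeq\mcQ\boxtimes\mcZ(\mcA_2)$ as braided categories, for some fusion categories $\mcA_1,\mcA_2$.

\begin{theorem}\label{centers}
Let $\mcM$ be a positive fusion category, and let $\mcP,\mcQ$ be positive modular categories.
\begin{enumerate}
\item \cite[Theorem 1.2]{M1} The center $\mcZ(\mcM)$ is positive modular, with dimension $(\dim\mcM)^2$ and central charge $1$.
\item \cite[Corollary 3.26]{DMNO}, \cite[Theorem 4.2]{M2} A braided tensor functor $\mcP\to\mcQ$ is fully faithful. The centralizer $\mcP'$ of its image is modular, and the tensor product gives a ribbon equivalence $\mcP\boxtimes\mcP'\simeq\mcQ$.
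\item \cite[Lemma 5.27]{DMNO} If $\mcP$ and $\mcQ$ are Witt equivalent, then $\xi(\mcP)=\xi(\mcQ)$.
\end{enumerate}
\end{theorem}

An algebra $A$ is \emph{connected \'etale} if it is commutative and separable and $\dim\Hom(\one,A)=1$.

\begin{theorem}\label{algebras}
Let $\mcP$ be a positive braided fusion category.
\begin{enumerate}
\item \cite[Section 3]{DMNO}, \cite[Theorem 1.18]{KO} Let $A\in\mcP$ be connected \'etale with $\theta_A=\Id$. The category $\mcP_A$ of $A$-modules is a positive fusion category of dimension $\dim\mcP/d_A$. The free module functor $\Phi(X)=X\ot A$ is a tensor functor, left adjoint to forgetting the action, and it lifts to a braided tensor functor $\mcP\to\mcZ(\mcP_A)$. Each module is a summand of the free module on its underlying object.
\item \cite[Lemma 3.5]{DMNO} The object $L=\bigoplus_{X\in\Irr(\mcP)}X\boxtimes X^*$ is a connected \'etale algebra in $\mcP\boxtimes\mcP^{\rev}$. There is a tensor equivalence $(\mcP\boxtimes\mcP^{\rev})_L\simeq\mcP$ under which $\Phi$ becomes the tensor functor $X\boxtimes Y\mapsto X\ot Y$.
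\item \cite{Br,M3}, \cite[Theorem 4.5]{KO} Suppose that $\mcP$ is modular, and let $\mcE$ be the centralizer of a boson $g$. Then $\overline{\mcE}=\mcE_{\one\oplus g}$ is positive modular, with $\dim\overline{\mcE}=\frac14\dim\mcP$ and $\xi(\overline{\mcE})=\xi(\mcP)$, and $\Phi:\mcE\to\overline{\mcE}$ is a ribbon functor. If $\mcP$ is unitary, then so are $\overline{\mcE}$ and $\Phi$.
\end{enumerate}
\end{theorem}

\subsection{Dimension four}

The number sixteen comes from the following computation.

\begin{lemma}\label{four}
Let $(\mcS,\psi)$ be a spin modular category of dimension $4$, and let $\sigma$ be a defect. Then:
\begin{enumerate}
\item The simple objects of $\mcS_0$ are $\one$ and $\psi$, and $\xi(\mcS)=\theta_\sigma$.
\item $\theta_\sigma^{16}=1$, and if $\theta_\sigma=1$ then $\sigma$ is a boson.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Both $\mcS_0$ and $\mcS_1$ have dimension $2$. So $\one$ and $\psi$ exhaust $\Irr(\mcS_0)$. Either there are two invertible defects, $\sigma$ and $\psi\ot\sigma$, or $\sigma$ is the only defect and $d_\sigma=\sqrt2$. In both cases all defects have twist $\theta:=\theta_\sigma$, and $\xi(\mcS)=(1-1+2\theta)/2=\theta$.

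(ii): If $\sigma$ is invertible, then $\sigma\ot\sigma$ is $\one$ or $\psi$. Otherwise $\sigma^*\cong\sigma\cong\psi\ot\sigma$, so $\sigma\ot\sigma\cong\one\oplus\psi$. By \eqref{ribbon}, the morphism $\theta\,c_{\sigma,\sigma}$ has square $\theta_{\sigma\ot\sigma}$ and trace $\theta^2d_\sigma$. It therefore acts by $\pm1$ on a summand $\one$ and by $\pm i$ on a summand $\psi$. Taking the trace in the three cases gives, respectively,
\[
\theta^2=\pm1,\qquad \theta^2=\pm i,\qquad \theta^2=\frac{\pm1\pm i}{\sqrt2}.
\]
Hence $\theta^{16}=1$, and $\theta=1$ is possible only when $\sigma\ot\sigma\cong\one$.
\end{proof}

\section{Super-modular categories}

\subsection{Modular closures}

\begin{definition}
\begin{enumerate}
\item A unitary ribbon fusion category $\mcB$ is \emph{super-modular} if its transparent simple objects are exactly $\one$ and a fermion $f$.
\item A \emph{modular closure} of $\mcB$ is a unitary modular category $\mcC$ with $\dim\mcC=2\dim\mcB$, together with a fully faithful braided tensor functor $\mcB\to\mcC$. We identify $\mcB$ with its image.
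\item Two closures are \emph{equivalent} if there is a braided equivalence $F:\mcC\to\mcD$ such that $F|_\mcB\cong\Id_\mcB$ as tensor functors.
\end{enumerate}
\end{definition}

If $\mcC$ is a closure, then $(\mcC,f)$ is spin modular and $\mcB\subset\mcC_0$. Comparing dimensions gives $\mcB=\mcC_0$. In (iii) one may equally require $F|_\mcB=\Id_\mcB$, as in \cite{BGH}: extend the isomorphism by the identity on $\mcC_1$ and transport the structure of $F$ along it.

\begin{proposition}\label{stack}
Let $\mcC$ be a closure of $\mcB$, and let $(\mcS,e)$ be a unitary spin modular category of dimension $4$. Then $\mcB$ has a closure $\mcC*\mcS$ with $\xi(\mcC*\mcS)=\xi(\mcC)\,\xi(\mcS)$.
\end{proposition}

\begin{proof}
The object $g=f\boxtimes e$ is a boson in $\mcC\boxtimes\mcS$, with centralizer $\mcE=(\mcB\boxtimes\mcS_0)\oplus(\mcC_1\boxtimes\mcS_1)$. Put $\mcC*\mcS=\overline{\mcE}$. By Theorem \ref{algebras}(iii), this is a unitary modular category of dimension $\dim\mcC$ with the stated central charge. The braided functor $b\mapsto\Phi(b\boxtimes\one)$ on $\mcB$ is fully faithful, because
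\[
\Hom\big(\Phi(b\boxtimes\one),\Phi(b'\boxtimes\one)\big)=\Hom\big(b\boxtimes\one,\ (b'\boxtimes\one)\oplus((b'\ot f)\boxtimes e)\big)=\Hom(b,b').\qedhere
\]
\end{proof}

\subsection{Comparing two closures}

Fix closures $\mcC$ and $\mcD$ of $\mcB$. Let $L\in\mcB\boxtimes\mcB^{\rev}$ be the algebra of Theorem \ref{algebras}(ii), which has $d_L=\dim\mcB$ and $\theta_L=\Id$. Set
\[
\mcM=(\mcC\boxtimes\mcD^{\rev})_L,\qquad G(x)=\Phi(x\boxtimes\one),\qquad H(y)=\Phi(\one\boxtimes y).
\]
Then $\mcM$ is a positive fusion category of dimension $4\dim\mcB$, and $G:\mcC\to\mcM$ and $H:\mcD\to\mcM$ are tensor functors. The category $\mcC\boxtimes\mcD^{\rev}$ is graded by $\Z_2\times\Z_2$, and $L$ has degree $(0,0)$. So $\mcM=\bigoplus\mcM_{ij}$ is graded too. For homogeneous $x$ and $y$, the objects $G(x)$ and $H(y)$ have degrees $(|x|,0)$ and $(0,|y|)$.

\begin{proposition}\label{glue}
\begin{enumerate}
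\item The functors $G$ and $H$ are fully faithful, $G|_\mcB\cong H|_\mcB$ as tensor functors, and the essential image of $H$ is $\mcM_{00}\oplus\mcM_{01}$.
\item There is a factorization $\mcZ(\mcM)\simeq\mcC\boxtimes\mcD^{\rev}\boxtimes\mcS$ in which $U$ restricts to $G$ and $H$ on the first two factors. Here $\mcS$ is positive modular, $\dim\mcS=4$ and $\xi(\mcS)=\xi(\mcD)/\xi(\mcC)$.
\item The category $\mcS$ contains a fermion, and every defect $\sigma$ for this fermion has $U(\sigma)\in\mcM_{11}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i): By adjunction,
\[
\Hom(Gx,Gx')=\bigoplus_{b\in\Irr(\mcB)}\Hom(x,x'\ot b)\ot\Hom(\one,b^*)=\Hom(x,x'),
\]
and likewise for $H$. The isomorphism $G|_\mcB\cong H|_\mcB$ comes from Theorem \ref{algebras}(ii), which identifies both restrictions with $\Id_\mcB$. A simple object of $\mcM_{00}\oplus\mcM_{01}$ is a summand of some $\Phi(b\boxtimes y)\cong G(b)\ot H(y)\cong H(b\ot y)$ with $b\in\mcB$. Since $H$ is fully faithful, such a summand lies in its essential image.

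(ii): Apply Theorem \ref{centers}(ii) to the braided lift $\mcC\boxtimes\mcD^{\rev}\to\mcZ(\mcM)$ of $\Phi$, and let $\mcS$ be the centralizer of the image. By Theorem \ref{centers}(i),
\[
\dim\mcS=\frac{(4\dim\mcB)^2}{(2\dim\mcB)^2}=4,\qquad \xi(\mcC)\,\xi(\mcD)^{-1}\,\xi(\mcS)=1 .
\]

(iii): Let $\chi_1,\chi_2\in\mcZ(\mcM)$ be the unit object of $\mcM$ equipped with the half-braidings that act on $\mcM_{ij}$ by $(-1)^i$ and by $(-1)^j$, respectively. These are bosons. A simple object $X$ of $\mcZ(\mcM)$ has scalar monodromy with each of them. Hence $U(X)$ lies in a single $\mcM_{ij}$, and the two monodromies are $(-1)^i$ and $(-1)^j$.

Let $f_1\in\mcC$ and $f_2\in\mcD^{\rev}$ be the two copies of $f$ in $\mcZ(\mcM)$, and put $\psi_k=f_k\ot\chi_k$. Each $f_k$ has degree $(0,0)$, so $\psi_k$ is a fermion by \eqref{ribbon}. On $\mcC\boxtimes\mcD^{\rev}$ the objects $f_k$ and $\chi_k$ have the same monodromy signs, so $\psi_k\in\mcS$. On $\mcS$ the monodromy of $f_k$ is trivial. Thus a simple object of $\mcS$ of degree $(i,j)$ has monodromy $(-1)^i$ with $\psi_1$ and $(-1)^j$ with $\psi_2$.

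In particular $\psi_2$, which has degree $(0,0)$, centralizes $\psi_1$. Lemma \ref{four}(i) for $(\mcS,\psi_1)$ now gives $\psi_2\cong\psi_1$. So a defect of $(\mcS,\psi_1)$ has $i=j=1$.
\end{proof}

\begin{proposition}\label{attach}
If $\xi(\mcC)=\xi(\mcD)$, then $\mcC$ and $\mcD$ are equivalent closures of $\mcB$.
\end{proposition}

\begin{proof}
Now $\xi(\mcS)=1$, so by Lemma \ref{four} a defect $\sigma\in\mcS$ is a boson. Hence $\mcC\boxtimes\langle\sigma\rangle$ is the category of $\Z_2$-graded objects of $\mcC$, with the associator and braiding of $\mcC$. The grading of $\mcC$ therefore defines a braided tensor functor
\[
T:\mcC\to\mcC\boxtimes\langle\sigma\rangle\subset\mcZ(\mcM),\qquad T(x)=x\boxtimes\sigma^{\ot|x|}.
\]
On $\mcB$ we have $UT=G$, with values in $\mcM_{00}$. On $\mcC_1$ we have $UT=G(-)\ot U(\sigma)$, with values in $\mcM_{01}$ by Proposition \ref{glue}(iii). Since $G$ is fully faithful and $U(\sigma)$ is invertible, $UT$ is fully faithful. By Proposition \ref{glue}(i), there is a fully faithful tensor functor $F:\mcC\to\mcD$ with a monoidal isomorphism $HF\cong UT$, and $F|_\mcB\cong\Id_\mcB$. As $\dim\mcC=\dim\mcD$, the functor $F$ is an equivalence.

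It remains to see that $F$ is braided. Given $x,x'\in\mcC$, put $X=T(x)$ and $X'=T(x')$, and let $Y,Y'$ be the objects $F(x),F(x')$ of the factor $\mcD^{\rev}\subset\mcZ(\mcM)$. The isomorphism $HF\cong UT$ identifies $U(X)$ with $U(Y)$ and $U(X')$ with $U(Y')$. As morphisms in $\mcM$,
\[
c_{X,X'}=c_{Y,X'}=c_{X',Y}^{-1}=c_{Y',Y}^{-1}.
\]
The outer equalities hold because the braiding depends only on the underlying object of its first argument. The middle one holds because $X'\in\mcC\boxtimes\mcS$ centralizes $\mcD^{\rev}$. The left side is the image under $HF$ of the braiding $c_{x,x'}$ of $\mcC$. The right side is the image under $H$ of the braiding $c_{Fx,Fx'}$ of $\mcD$. Since $H$ is faithful, $F$ is braided.
\end{proof}

\subsection{The 16-fold way}

\begin{theorem}\label{main}
Let $\mcB$ be a super-modular category that has a modular closure.
\begin{enumerate}
\item Two closures of $\mcB$ are equivalent if and only if they are Witt equivalent, if and only if they have the same central charge.
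\item The central charges of the closures form one coset of the group of $16$th roots of unity.
\end{enumerate}
Thus $\mcB$ has exactly $16$ closures up to equivalence, and they lie in $16$ distinct Witt classes.
\end{theorem}

\begin{proof}
(i): Equivalent closures are Witt equivalent. Witt equivalent closures have the same central charge by Theorem \ref{centers}(iii). Closures with the same central charge are equivalent by Proposition \ref{attach}.

(ii): By Proposition \ref{glue} and Lemma \ref{four}, the ratio of the central charges of two closures is a $16$th root of unity. The Ising theory is a unitary spin modular category of dimension $4$ whose defect has twist $e^{\pi i/8}$ \cite{kitaev}, so its central charge is $e^{\pi i/8}$. Applying Proposition \ref{stack} with it repeatedly produces the whole coset.
\end{proof}

The free fermion case and the torsor structure are now consequences.

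\begin{corollary}\label{torsor}
\begin{enumerate}
\item Up to equivalence, $\sVec$ has exactly $16$ closures $\mcS_\nu$, $\nu\in\Z_{16}$, where $\xi(\mcS_\nu)=e^{\pi i\nu/8}$.
\item If $\mcB$ has a closure, then $\mcC\mapsto\mcC*\mcS_\nu$ is a free and transitive action of $\Z_{16}$ on the equivalence classes of closures. In particular, the sixteen categories $\mcC*\mcS_\nu$ are pairwise Witt inequivalent, and every closure is equivalent to one of them.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Theorem \ref{main} to $\sVec$, which has the Ising theory as a closure. For (ii), the central charge identifies the set of classes with a coset of the $16$th roots of unity, and $-*\mcS_\nu$ acts on this coset as multiplication by $e^{\pi i\nu/8}$.
\end{proof}

The categories $\mcC*\mcS_\nu$ are the extensions $\mcC_\nu$ of \cite{BGH}, so Corollary \ref{torsor} contains Theorems 3.13 and 3.14 of that paper.

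\begin{remark}
Unitarity was used only to ensure that $\mcC*\mcS$ is again unitary. All statements and proofs remain valid with ``positive'' in place of ``unitary''. In that setting a closure always exists \cite[Corollary 1.3]{JFR}.
\end{remark}

\subsection{Zested extensions}

The modular data of the zested closures in \cite[Theorem 3.15]{BGH} can be read off from Proposition \ref{stack}. This description of zesting is a case of the condensed fiber product of \cite{DGPRZ}. Write $\tilde s_{x,y}$ for the trace of the monodromy.

\begin{corollary}
Let $\mcC$ be a closure of $\mcB$. There is a closure $\widehat{\mcC}$ with simple objects $\hat x$, $x\in\Irr(\mcC)$, such that $d_{\hat x}=d_x$ and
\[
\hat x\ot\hat y\cong\big(f^{\ot|x||y|}\ot x\ot y\big)^{\wedge},\qquad
\tilde s_{\hat x,\hat y}=i^{|x||y|}\,\tilde s_{x,y},\qquad
\theta_{\hat x}=e^{\pi i|x|/4}\,\theta_x ,
\]
where $|x|,|y|\in\{0,1\}$. These data determine $\widehat{\mcC}$ up to equivalence, and $\mcC\mapsto\widehat{\mcC}$ generates a free action of $\Z_8$ on the classes of closures.
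\end{corollary}

\begin{proof}
Let $\mcS=U(1)_4$, with simple objects $a^k$ for $k\in\Z_4$, twists $e^{\pi ik^2/4}$ and fermion $a^2$. Put $\widehat{\mcC}=\mcC*\mcS$. The boson $f\boxtimes a^2$ acts freely on $\Irr(\mcE)$, and the objects $x\boxtimes a^{|x|}$ represent the orbits. By adjunction, the simple objects of $\widehat{\mcC}$ are therefore the $\hat x=\Phi(x\boxtimes a^{|x|})$. The formulas hold because $\Phi$ is a ribbon functor, $\Phi(\one\boxtimes a^2)\cong\Phi(f\boxtimes\one)$, and $a$ has twist $e^{\pi i/4}$ and monodromy $i$ with itself. Dimensions and twists determine the central charge, which here is $e^{\pi i/4}\xi(\mcC)$. The last two assertions follow from Theorem \ref{main}.
\end{proof}

\subsection{16-fold way for \texorpdfstring{$PSU(2)_{4m+2}$}{PSU(2)}}

The super-modular category $PSU(2)_{4m+2}$ has the closure $SU(2)_{4m+2}$, with central charge $e^{3(2m+1)\pi i/(8m+8)}$. By Corollary \ref{torsor}, for every $m\geq0$ the sixteen categories $SU(2)_{4m+2}*\mcS_\nu$ described in \cite{BGH} are all of its closures, up to equivalence as well as up to Witt equivalence. To locate any other closure in this list, it suffices to compute its central charge.

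\begin{thebibliography}{99}

\bibitem{Br} A. Brugui\`eres, \emph{Cat\'egories pr\'emodulaires, modularisations et invariants des vari\'et\'es de dimension 3}, Math. Ann. \textbf{316} (2000), 215--236.

\bibitem{BGH} P. Bruillard, C. Galindo, T. Hagge, S.-H. Ng, J. Y. Plavnik, E. C. Rowell and Z. Wang, \emph{Fermionic modular categories and the 16-fold way}, J. Math. Phys. \textbf{58} (2017), 041704; arXiv:1603.09294.

\bibitem{DMNO} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. \textbf{677} (2013), 135--177.

\bibitem{DN} A. Davydov and D. Nikshych, \emph{Braided Picard groups and graded extensions of braided tensor categories}, Selecta Math. (N.S.) \textbf{27} (2021), Paper No. 65.

\bibitem{DNO} A. Davydov, D. Nikshych and V. Ostrik, \emph{On the structure of the Witt group of braided fusion categories}, Selecta Math. (N.S.) \textbf{19} (2013), 237--269.

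\bibitem{DGPRZ} C. Delaney, C. Galindo, J. Plavnik, E. C. Rowell and Q. Zhang, \emph{The condensed fiber product and zesting}, arXiv:2410.09025.

\bibitem{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik, \emph{On braided fusion categories I}, Selecta Math. (N.S.) \textbf{16} (2010), 1--119.

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem{JFR} T. Johnson-Freyd and D. Reutter, \emph{Minimal nondegenerate extensions}, J. Amer. Math. Soc. \textbf{37} (2024), 81--150.

\bibitem{KO} A. Kirillov, Jr. and V. Ostrik, \emph{On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv. Math. \textbf{171} (2002), 183--227.

\bibitem{kitaev} A. Kitaev, \emph{Anyons in an exactly solved model and beyond}, Ann. Physics \textbf{321} (2006), 2--111.

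\bibitem{LKW} T. Lan, L. Kong and X.-G. Wen, \emph{Modular extensions of unitary braided fusion categories and 2+1D topological/SPT orders with symmetries}, Comm. Math. Phys. \textbf{351} (2017), 709--739.

\bibitem{LT} R. Luo and J. Tian, \emph{Lifts of symmetries to minimal nondegenerate extensions are unique up to fermion attachment}, arXiv:2610.14847.

\bibitem{M3} M. M\"uger, \emph{Galois theory for braided tensor categories and the modular closure}, Adv. Math. \textbf{150} (2000), 151--201.

\bibitem{M1} M. M\"uger, \emph{From subfactors to categories and topology II. The quantum double of tensor categories and subfactors}, J. Pure Appl. Algebra \textbf{180} (2003), 159--219.

\bibitem{M2} M. M\"uger, \emph{On the structure of modular categories}, Proc. London Math. Soc. \textbf{87} (2003), 291--308.

\bibitem{Sch} A. Schopieray, \emph{The Galois actions on braided fusion categories}, arXiv:2611.05677.

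\end{thebibliography}

\end{document}
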